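\documentclass[11pt,a4paper]{article}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{\bfseries A coupling approach to the convergence\\ of Schl\"afli random cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
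\noindent A short proof is given of the following theorem of Kabluchko, Temesvari and Th\"ale. If one of the cones into which $n$ independent uniform linear hyperplanes cut $\RR^{d+1}$ is picked at random, then its profile, magnified $n$ times, converges in distribution to the typical cell of a stationary and isotropic Poisson hyperplane tessellation of $\RR^d$. The proof combines a coupling of the two families of hyperplanes with a one-sided estimate. It uses neither duality nor coordinates on spaces of polytopes, and it gives convergence in total variation.
\end{abstract}

\section{Introduction and statement of the main result}

\subsection{Introduction}

Random hyperplanes generate two classical models of stochastic geometry. A stationary Poisson process of affine hyperplanes cuts Euclidean space into polytopes, and the typical cell of this tessellation is treated in detail in the book of Schneider and Weil~\cite[Chapter~10]{SW}. Finitely many random linear hyperplanes cut space into cones or, equivalently, the sphere into spherical polytopes. Mean values for these cones were found by Cover and Efron~\cite{CE} and by Hug and Schneider~\cite{HS}. For lower-dimensional faces of the spherical tessellation we refer to~\cite{KT}, and for a recent treatment of all spaces of constant curvature to~\cite{GKT}.

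Kabluchko, Temesvari and Th\"ale~\cite{KTT} connected the two models by showing that the Euclidean typical cell is the scaling limit of a uniformly chosen cone. For this purpose they developed a method based on densities of random polytopes, which has since been applied to beta-star polytopes~\cite{GoKT}. The aim of this note is to prove their theorem by a direct comparison of the hyperplanes.

\subsection{Definition of the Schl\"afli cone and its profile}

Fix $d\geq1$. We write $\sigma_d$ for the uniform probability measure on the unit sphere $\Sph^d\subset\RR^{d+1}$ and $\omega_{d+1}=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}{2})$ for the surface area of $\Sph^d$. Let $H_1,\ldots,H_n$ be linear hyperplanes in $\RR^{d+1}$ whose normal vectors are independent with law $\sigma_d$. By the Steiner--Schl\"afli formula~\cite[Lemma~8.2.1]{SW}, they almost surely cut $\RR^{d+1}$ into
\begin{equation}\label{eq:count}
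C(n,d+1)=2\sum_{m=0}^d\binom{n-1}{m}\sim\frac{2n^d}{d!}\qquad(n\to\infty)
\end{equation}
closed convex cones. Choosing one of them with equal probabilities gives the \textbf{Schl\"afli random cone} $S_n$.

For $v\in\Sph^d$ let $\Tan_v=v+v^\perp$ be the tangent space at $v$, and let $I_v:\Tan_v\to\RR^d$ be any isometry with $I_v(v)=0$, depending measurably on $v$. Given $S_n$, let $u(S_n)$ be a uniform random point of $S_n\cap\Sph^d$. The \textbf{rescaled profile} of $S_n$ is the random closed convex set
$$
Q_n:=n\,I_{u(S_n)}\big(S_n\cap\Tan_{u(S_n)}\big)\subset\RR^d .
$$
It may be unbounded. Let $\cK^d$ be the space of non-empty compact convex subsets of $\RR^d$ with the Hausdorff metric, and let $Q_n^*$ have the conditional law of $Q_n$ given $\{Q_n\in\cK^d\}$.

\subsection{Main result}

Let $Z$ be the typical cell, centred at a uniform random point inside it, of the stationary and isotropic Poisson hyperplane tessellation of $\RR^d$ with intensity
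$$
\gamma:=\frac{\omega_d}{\omega_{d+1}}=\frac{1}{\sqrt\pi}\,\frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac d2)} .
$$
The formal definition is recalled in Section~\ref{subsec:typical}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have $\PP[Q_n\in\cK^d]\to1$ and
$$
\sup_{A}\big|\PP[Q_n^*\in A]-\PP[Z\in A]\big|\to0,
$$
where $A$ runs through the Borel subsets of $\cK^d$. In particular, $Q_n^*\to Z$ weakly on $\cK^d$.
\end{theorem}

This contains the main result of~\cite{KTT}, stated there as Theorems~1.1 and~4.4. Convergence in total variation is not stated in~\cite{KTT}, but is implicit in the use of Scheff\'e's lemma there.

As in~\cite{KTT}, we start from the fact that a uniformly chosen cell is the cell containing a fixed point, reweighted by the inverse of its size. The difficulty is that this weight is unbounded. In~\cite{KTT} it is overcome by passing to dual polytopes, proving that the densities of their vertex coordinates converge, returning through the Jacobian of the polarity map, and identifying the limit as a zero cell. Boundedness of the profile is proved separately.

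Our argument rests instead on two monotonicity properties of the central projection onto a magnified tangent space. First, the intensity measure of the projected hyperplanes increases to that of the Poisson process. This gives a coupling in which the two cells containing the origin are \emph{equal} with high probability. Second, the projection increases volumes, so that the spherical weight is at least the Euclidean one, up to a factor tending to one. Together these facts bound the law of $Q_n$ \emph{from below} by that of $Z$, up to a small error. No upper bound is needed, since the law of $Z$ already has mass one. In particular, the weight of the very small cones never has to be bounded from above, and boundedness of the profile follows without further work.

The individual tools are standard. The relation between typical cells and cells containing a fixed point can be found in~\cite[Lemma~5.2]{HS} and~\cite[Lemma~3.1]{KTT} for the sphere and in~\cite[Theorem~10.4.1]{SW} for $\RR^d$. Weak convergence of the cone containing a fixed point goes back, in dual form, to~\cite{KMTT}. Couplings of Poisson processes are used for limits of other tessellations in~\cite{GW}, and the use of total mass to upgrade a lower bound is the idea behind Scheff\'e's lemma. None of these results is assumed below. We use only~\eqref{eq:count} and the basic facts on Poisson processes stated in Section~\ref{subsec:coupling}.

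\medbreak

Section~\ref{sec:criterion} contains the one-sided convergence criterion. In Section~\ref{sec:profiles} we project the cones and obtain the lower bound for the law of $Q_n$. The coupling is constructed in Section~\ref{sec:proof}, where the proof of Theorem~\ref{thm:main} is completed.

\section{Convergence of reweighted random sets}\label{sec:criterion}

We first isolate the measure-theoretic step. We write $\EE[X;E]$ for the integral of $X$ over the event $E$.

\begin{proposition}\label{prop:criterion}
Let $P_n$ and $Q_n$, $n\geq1$, be random closed sets in $\RR^d$, and let $Z_0$ and $Z$ be random elements of $\cK^d$. Suppose that there are a Borel function $w:\cK^d\to[0,\infty)$ and positive numbers $a_n\to1$ such that
\begin{itemize}
\item[\rm(i)] $\PP[Q_n\in A]\geq a_n\,\EE[w(P_n);P_n\in A]$ for all Borel sets $A\subset\cK^d$;
\item[\rm(ii)] $P_n$ and $Z_0$ can be coupled, for each $n$, in such a way that $\PP[P_n\neq Z_0]\to0$;
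\item[\rm(iii)] $\PP[Z\in A]=\EE[w(Z_0);Z_0\in A]$ for all Borel sets $A\subset\cK^d$.
\end{itemize}
Then $\PP[Q_n\in\cK^d]\to1$, and the conditional law of $Q_n$ given $\{Q_n\in\cK^d\}$ converges in total variation to the law of $Z$.
\end{proposition}

\begin{proof}
The law of $w(Z_0)$ does not depend on $n$, and its mean is $1$ by~(iii). Hence, by~(ii), the numbers $\delta_n:=\EE[w(Z_0);P_n\neq Z_0]\in[0,1]$ tend to $0$. Restricting the expectation in~(i) to the event $\{P_n=Z_0\}$ and using~(iii), we get
$$
\PP[Q_n\in A]\geq a_n\big(\PP[Z\in A]-\delta_n\big)\geq\PP[Z\in A]-\varepsilon_n,
\qquad \varepsilon_n:=\delta_n+|a_n-1|\to0 .
$$
The choice $A=\cK^d$ gives the first claim. Conditioning on $\{Q_n\in\cK^d\}$ can only increase the left-hand side. The resulting inequality, applied to $A$ and to $\cK^d\setminus A$, shows that $|\PP[Q_n\in A\mid Q_n\in\cK^d]-\PP[Z\in A]|\leq\varepsilon_n$.
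\end{proof}

\section{Random cones and their projections}\label{sec:profiles}

In this section we move the conical tessellation to $\RR^d$ and establish condition~(i).

\subsection{The gnomonic projection}

Let $e=(0,\ldots,0,1)\in\Sph^d$. For $C\subset\RR^{d+1}$, $x\in\RR^d$ and $t\geq0$ put
$$
\Psi_n(C):=\{y\in\RR^d:(y/n,1)\in C\},\qquad
\pi_n(x):=\frac{(x,n)}{\|(x,n)\|},\qquad
\rho_n(t):=\Big(1+\frac{t^2}{n^2}\Big)^{-\frac{d+1}{2}} .
$$
Thus $\Psi_n(C)$ is the magnified section of $C$ with $\Tan_e$, and $\pi_n$ maps $\RR^d$ onto the open upper half-sphere. Note that $\rho_n(t)\uparrow1$ as $n\to\infty$. The next lemma is a well-known change of variables.

\begin{lemma}\label{lem:projection}
For every Borel set $B\subset\RR^d$,
\begin{equation}\label{eq:volume}
\omega_{d+1}\,n^d\,\sigma_d(\pi_n(B))=\int_B\rho_n(\|x\|)\,\dint x\leq\vol(B).
\end{equation}
Moreover, $L_i:=\Psi_n(H_i)$, $1\leq i\leq n$, are independent random affine hyperplanes in $\RR^d$ with law $\xi_n/n$, where
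\begin{equation}\label{eq:xin}
\xi_n(\,\cdot\,):=2\gamma\int_{\Sph^{d-1}}\int_0^\infty\ind\{u^\perp+tu\in\,\cdot\,\}\,\rho_n(t)\,\dint t\,\sigma_{d-1}(\dint u).
\end{equation}
\end{lemma}

\begin{proof}
A uniform point of the upper half-sphere can be written as $X=(u\sin\theta,\cos\theta)$, where $u$ has law $\sigma_{d-1}$ and $\theta$ is independent of $u$ with density $2\gamma\sin^{d-1}\theta$ on $(0,\pi/2)$. Then
$$
X=\pi_n(ru)\ \text{ with }r=n\tan\theta,\qquad
\Psi_n(X^\perp)=u^\perp-tu\ \text{ with }t=n\cot\theta .
$$
By substitution, $r$ has density $2\gamma n^{-d}r^{d-1}\rho_n(r)$ and $t$ has density $2\gamma n^{-1}\rho_n(t)$ on $(0,\infty)$. So $ru$ has Lebesgue density $2\rho_n(\|x\|)/(\omega_{d+1}n^d)$, which gives~\eqref{eq:volume} because $\PP[ru\in B]=2\sigma_d(\pi_n(B))$. The second claim follows since $X^\perp$ has the law of $H_i$ and $-u$ has the law of $u$.
\end{proof}

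\subsection{The cone containing the pole}

A fixed point $v\in\Sph^d$ almost surely lies in the interior of exactly one cone of the tessellation, which we call $C^v$. Put
$$
P_n:=\Psi_n(C^e).
$$
This is the cell containing the origin in the tessellation of $\RR^d$ by $L_1,\ldots,L_n$.

\begin{lemma}\label{lem:lower}
For every Borel set $A\subset\cK^d$,
$$
\PP[Q_n\in A]\geq\frac{\omega_{d+1}\,n^d}{C(n,d+1)}\;\EE\Big[\frac{1}{\vol(P_n)};P_n\in A\Big].
$$
\end{lemma}

\begin{proof}
Write $\alpha(C)=\sigma_d(C\cap\Sph^d)$. Summing over the cones $C$ of the tessellation and using Fubini's theorem, we have
\begin{align*}
C(n,d+1)\,\PP[Q_n\in A]
&=\EE\sum_C\int_{C\cap\Sph^d}\frac{\ind\{nI_v(C\cap\Tan_v)\in A\}}{\alpha(C)}\,\sigma_d(\dint v)\\
&=\int_{\Sph^d}\EE\Big[\frac1{\alpha(C^v)};\,nI_v(C^v\cap\Tan_v)\in A\Big]\,\sigma_d(\dint v).
\end{align*}
For fixed $v$, the map $y\mapsto(I_v(y),1)$ on $\Tan_v$ extends to an orthogonal map $O$ of $\RR^{d+1}$ with $Ov=e$. Then $nI_v(C^v\cap\Tan_v)=\Psi_n(OC^v)$ and $\alpha(C^v)=\alpha(OC^v)$. Since $O$ preserves the law of the hyperplanes, $OC^v$ has the law of $C^e$. Hence the last integrand equals $\EE[1/\alpha(C^e);P_n\in A]$ for every $v$.

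It remains to show that $\omega_{d+1}n^d\alpha(C^e)\leq\vol(P_n)$ when $P_n$ is bounded. If $C^e$ contains a point $(z,-s)$ with $z\neq0$ and $s\geq0$, then it contains $(z,0)=(z,-s)+se$, so $P_n$ contains the ray spanned by $z$. For bounded $P_n$ we therefore have $C^e\cap\Sph^d\subset\pi_n(P_n)\cup\{-e\}$, and~\eqref{eq:volume} applies.
\end{proof}

\section{Convergence of the rescaled profiles}\label{sec:proof}

We now bring in the Poisson hyperplane tessellation and verify conditions~(ii) and~(iii).

\subsection{Coupling with the zero cell}\label{subsec:coupling}

Let $\xi$ be the measure given by~\eqref{eq:xin} with $\rho_n$ replaced by $1$. A Poisson process $\eta$ with intensity measure $\xi$ is a \textbf{stationary and isotropic Poisson hyperplane process} with intensity $\gamma$. Its law is translation invariant. Almost surely, all cells of the induced tessellation $\widehat\eta$ are bounded polytopes, any $d$ hyperplanes of $\eta$ meet in exactly one point, and no $d+1$ have a common point; see~\cite[Sections~4.4 and~10.3]{SW}. The cell containing the origin is the \textbf{zero cell} $Z_0$.

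We need three general properties of Poisson processes~\cite[Chapters~3 and~4]{LP}. An i.i.d.\ sample with law $\mu$, whose size is independent and Poisson distributed with mean $n$, is a Poisson process with intensity measure $n\mu$. The union of two independent Poisson processes is a Poisson process, and the intensity measures add. Finally, the expected number of ordered $d$-tuples of distinct elements of $\eta$ in a measurable set $D$ is $\xi^{\otimes d}(D)$.

\begin{lemma}\label{lem:coupling}
There are couplings of $P_n$ and $Z_0$ such that $\PP[P_n\neq Z_0]\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $n$ and extend $L_1,\ldots,L_n$ to an infinite i.i.d.\ sequence. Independently, take a Poisson variable $N$ with mean $n$ and a Poisson process $\zeta$ with intensity measure $\xi-\xi_n$, which is non-negative because $\rho_n\leq1$. Then we may take
$$
\eta=\{L_1,\ldots,L_N\}\cup\zeta .
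$$
Let $B_R$ be the closed ball of radius $R$ about the origin. Each $L_i$ meets $B_R$ with probability at most $2\gamma R/n$, and $\EE|N-n|\leq\sqrt n$. Thus the expected number of hyperplanes which meet $B_R$ and belong to just one of the families $\eta$ and $\{L_1,\ldots,L_n\}$ is at most
$$
\frac{2\gamma R}{\sqrt n}+2\gamma\int_0^R(1-\rho_n(t))\,\dint t,
$$
which tends to $0$ for fixed $R$. If there is no such hyperplane, then $P_n\cap B_R=Z_0\cap B_R$. If in addition $Z_0\subset\inte B_R$, then the convex set $P_n$ contains the origin and misses the boundary of $B_R$, so $P_n=Z_0$. Therefore
$$
\limsup_{n\to\infty}\PP[P_n\neq Z_0]\leq\PP[Z_0\not\subset\inte B_R].
$$
Since $Z_0$ is almost surely bounded, the claim follows by letting $R\to\infty$.
\end{proof}

\subsection{Convergence to the typical cell}\label{subsec:typical}

Given $\eta$, choose independently in each cell $p\in\widehat\eta$ a uniform random point $v(p)$. Put $W=[0,1)^d$, and let $\lambda$ be the expected number of cells with $v(p)\in W$. The \textbf{typical cell} $Z$, centred at a uniform random point, is defined by
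\begin{equation}\label{eq:typical}
\PP[Z\in A]=\frac1\lambda\,\EE\sum_{p\in\widehat\eta}\ind\{v(p)\in W,\ p-v(p)\in A\}.
\end{equation}
Both identities in the next lemma are classical, as is the device of counting cells by their lowest vertices; see~\cite[Sections~10.3 and~10.4]{SW}. We include a proof, in which the value of $\lambda$ is read off from the sphere.

\begin{lemma}\label{lem:typical}
We have $\lambda=2/(d!\,\omega_{d+1})$ and, for every Borel set $A\subset\cK^d$,
$$
\PP[Z\in A]=\EE\Big[\frac{1}{\lambda\vol(Z_0)};Z_0\in A\Big].
$$
\end{lemma}

\begin{proof}
Let $\ell(p)$ be the lexicographically smallest point of the cell $p$, which is a vertex. For $y,z\in\ZZ^d$ let $m(y,z)$ be the expected number of cells with $v(p)\in W+y$ and $\ell(p)\in W+z$. Stationarity gives $m(0,z)=m(-z,0)$. Summing over $z$ shows that $\lambda$ is also the expected number of cells with $\ell(p)\in W$.

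Near a vertex $x$ of the tessellation, the $2^d$ cells containing $x$ coincide with the cones $x+\pos(\pm b_1,\ldots,\pm b_d)$, where $b_1,\ldots,b_d$ is some basis and $\pos$ denotes the positive hull. Exactly one choice of signs makes all $d$ generators lexicographically positive, so $x=\ell(p)$ for exactly one cell $p$. Hence $\lambda$ is the expected number of vertices in $W$. That is, $d!\,\lambda=\xi^{\otimes d}(D)$, where $D$ is the set of $d$-tuples of hyperplanes whose intersection is a single point of $W$.

For $n\geq d$, the event $(L_1,\ldots,L_d)\in D$ means that the line $H_1\cap\ldots\cap H_d$ meets $\pi_n(W)$. This line has a rotation-invariant law, and $\pi_n(W)$ lies in an open half-sphere, so the event has probability $2\sigma_d(\pi_n(W))$. Monotone convergence and Lemma~\ref{lem:projection} now give
$$
d!\,\lambda=\lim_{n\to\infty}\xi_n^{\otimes d}(D)=\lim_{n\to\infty}2n^d\sigma_d(\pi_n(W))=\frac{2}{\omega_{d+1}} .
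$$

For the second identity, let $Z_x$ be the cell containing $x\in\RR^d$. Integrating out the points $v(p)$ in~\eqref{eq:typical}, we obtain
$$
\lambda\,\PP[Z\in A]=\EE\sum_{p\in\widehat\eta}\int_{p\cap W}\frac{\ind\{p-x\in A\}}{\vol(p)}\,\dint x
=\int_W\EE\Big[\frac1{\vol(Z_x)};Z_x-x\in A\Big]\,\dint x .
$$
By stationarity, $Z_x-x$ has the law of $Z_0$ for every $x$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $w(K)=1/(\lambda\vol(K))$ for $K\in\cK^d$ of positive volume and $w(K)=0$ otherwise. By Lemma~\ref{lem:typical} and~\eqref{eq:count},
$$
a_n:=\frac{\lambda\,\omega_{d+1}\,n^d}{C(n,d+1)}=\frac{2n^d}{d!\,C(n,d+1)}\to1 .
$$
With these choices, Lemmas~\ref{lem:lower}, \ref{lem:coupling} and~\ref{lem:typical} give conditions (i), (ii) and~(iii) of Proposition~\ref{prop:criterion}, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

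\bibitem{CE}
T.~M. Cover and B.~Efron.
Geometrical probability and random points on a hypersphere.
\emph{Ann. Math. Statist.} 38 (1967), 213--220.

\bibitem{GoKT}
T.~Godland, Z.~Kabluchko and C.~Th\"ale.
Beta-star polytopes and hyperbolic stochastic geometry.
arXiv:2109.01035 (2021).

\bibitem{GW}
A.~Gusakova and M.~in Wolde-L\"ubke.
Limits of Poisson--Laguerre tessellations.
arXiv:2602.06906 (2026).

\bibitem{GKT}
A.~Gusakova, Z.~Kabluchko and C.~Th\"ale.
Poisson hyperplanes in constant curvature spaces.
arXiv:2611.37145 (2026).

\bibitem{HS}
D.~Hug and R.~Schneider.
Random conical tessellations.
\emph{Discrete Comput. Geom.} 56 (2016), 395--426.

\bibitem{KMTT}
Z.~Kabluchko, A.~Marynych, D.~Temesvari and C.~Th\"ale.
Cones generated by random points on half-spheres and convex hulls of Poisson point processes.
\emph{Probab. Theory Related Fields} 175 (2019), 1021--1061.

\bibitem{KTT}
Z.~Kabluchko, D.~Temesvari and C.~Th\"ale.
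A new approach to weak convergence of random cones and polytopes.
arXiv:2003.04001 (2020).

\bibitem{KT}
Z.~Kabluchko and C.~Th\"ale.
Faces in random great hypersphere tessellations.
\emph{Electron. J. Probab.} 26 (2021), article no.~3, 1--35.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{SW}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}.
Springer, 2008.

\end{thebibliography}

\end{document}
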